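\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The variance bound for sequential MCMC]{A short proof of the
  $L^p$ variance bound for sequential Markov Chain Monte Carlo methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of the non-asymptotic variance
  bound of Eberle and Marinelli for a particle approximation of evolving
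  probability measures. The variance is computed by differentiating a sum
  over pairs of distinct particles. The original bootstrap through a
  second integrability exponent is replaced by Gronwall's inequality for
  one scalar function. The bound is obtained with the same constants and
  under fewer hypotheses. We also prove its explicit form under
  Poincar\'e and logarithmic Sobolev inequalities.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Time-dependent target measures}
Let $S$ be a finite set, and let $\mu_t$, $t\ge0$, be strictly positive
probability measures on $S$ that are continuously differentiable in $t$.
Sequential Monte Carlo samplers \cite{DMDJ} track such a family by a cloud
of particles that are moved and resampled. Eberle and Marinelli \cite{EM}
bounded the error of a continuous-time sampler for a fixed number of
particles, using $L^p$ norms in place of uniform norms. The purpose of this
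note is to give a simpler proof of their main theorem (see Theorem
\ref{thm:main} below) and of its explicit version (Theorem
\ref{thm:explicit}).

We keep the notation of \cite{EM}. Thus
$\ip{f}{\nu}=\sum_{x\in S}f(x)\nu(x)$, and
\[
H_t(x):=-\frac{\partial}{\partial t}\log\mu_t(x).
\]
Differentiating $\mu_t(S)=1$ gives $\ip{H_t}{\mu_t}=0$. We fix a time
horizon $t_0$ and put $\omega:=\sup_{s\le t_0}\osc(H_s)$, where
$\osc(H)=\max H-\min H$. As $\min H_s\le0\le\max H_s$, we have
\begin{equation}\label{eq:omega}
  |H_s(x)|\le\omega,\qquad H_s^+(x)+H_s^-(y)\le\omega
  \qquad\text{for } x,y\in S,\ s\le t_0.
\end{equation}

\subsection{The particle system}
Let $\LL_t$ be a Markov generator on $S$ in detailed balance with $\mu_t$,
and let $\lambda_t\ge0$, both continuous in $t$. The particle system is the
Markov chain $X_t^N$ on $S^N$ with initial law $\mu_0^{\otimes N}$ and
generators
\[
\LL_t^N\varphi(x)=\lambda_t\sum_{i=1}^N\LL_t^{(i)}\varphi(x)
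+\frac1N\sum_{i,j=1}^N\big(H_t(x_i)-H_t(x_j)\big)^+
\big(\varphi(x^{i\to j})-\varphi(x)\big).
\]
Here $\LL_t^{(i)}$ is $\LL_t$ acting on the $i$-th coordinate, and
$x^{i\to j}$ is $x$ with the $i$-th coordinate overwritten by $x_j$. The
measure $\mu_t$ is estimated by the reweighted empirical measure
\[
\nu_t^N:=Z_t\,\eta_t^N,\qquad\text{where}\quad
\eta_t^N:=\frac1N\sum_{i=1}^N\delta_{X^N_{t,i}},\quad
Z_t:=\exp\Big(-\int_0^t\ip{H_s}{\eta_s^N}\,ds\Big).
\]

\subsection{Earlier work and the present approach}
The proof in \cite{EM} starts from a formula for the variance of
$\ip{f}{\nu_t^N}$, derived by the martingale method of Del Moral and Miclo
\cite{MM}. The formula contains an integral over times $s\in[0,t]$. For
$s\le t-\delta$, the Feynman-Kac propagator from $s$ to $t$ has had time to
improve integrability, and the integrand is controlled by a covariance
estimate. The difficulty lies in the last interval $[t-\delta,t]$, which is
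treated in three stages \cite[Lemmas 4.2--4.4]{EM}. One first proves a crude
estimate that loses a factor $N$, then deduces an a priori bound on the
error, and finally applies this bound at a second exponent $\tilde p<p/2$ to
estimate the same integrand again. In Schweizer's discrete-time analogue
\cite{Schw}, which is also used in \cite{LS}, this difficulty is absent,
because a single step is already assumed to improve integrability. We know
of no other proof in continuous time.

Our argument differs in two respects.
\begin{itemize}
\item On the last interval, the integrand is at most a constant times
  $\omega D(s)$, where $D$ is a scalar function that already occurs in the
  variance formula and satisfies $D'\le\omega D$. Gronwall's inequality
  therefore disposes of this interval. No a priori bound and no second
  exponent are needed. This is the main point of the note.
\item The variance formula is obtained by one generator computation for a
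  sum over distinct particles. This sum is affine in the value carried by
  each particle, so no carr\'e du champ term is created, and none has to be
  eliminated afterwards.
\end{itemize}

The separation of distinct pairs from the diagonal is a known device. It
underlies the discrete-time second moment formula of C\'erou, Del Moral and
Guyader \cite{CDG} (see \cite[Proposition 2.11]{CHR} for a short
derivation), and the continuous-time expansions of Del Moral, Patras and
Rubenthaler \cite{DPR}. From \cite{EM} we retain the splitting at time
$t-\delta$, the idea of the covariance estimate before that time, and the
final absorption step. The propagator estimates in Section
\ref{sec:explicit} follow \cite{JMAA} and Gross \cite{Gross}. Everything we
use from these papers is proved below.

\subsection{Outline}
Section \ref{sec:results} contains the statements. The variance formula is
derived in Section \ref{sec:variance}, and the main theorem is proved in
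Section \ref{sec:proof}. Section \ref{sec:explicit} is needed only for the
explicit bound.

\section{Main results}\label{sec:results}

\subsection{A formula for the variance}
For $f:S\to\R$ and $0\le s\le t\le t_0$, define $q_{s,t}f$ by the backward
equation
\begin{equation}\label{eq:backward}
  \Big(\frac{\partial}{\partial s}+\lambda_s\LL_s\Big)q_{s,t}f
  =H_s\,q_{s,t}f,\qquad q_{t,t}f=f.
\end{equation}
Equivalently, $q_{s,t}f(x)=\E_{s,x}[\exp(-\int_s^tH_\tau(Y_\tau)\,d\tau)
f(Y_t)]$ for the chain $Y$ with generators $\lambda_\tau\LL_\tau$. In
particular, $q_{s,t}$ preserves positivity, and
$q_{s,t}=q_{s,\tau}q_{\tau,t}$ for $s\le\tau\le t$. Moreover,
\begin{equation}\label{eq:basic}
  \ip{q_{s,t}f}{\mu_s}=\ip{f}{\mu_t},\qquad
  (q_{s,t}f)^2\le e^{\omega(t-s)}\,q_{s,t}(f^2).
\end{equation}
Indeed, the $s$-derivative of $\ip{q_{s,t}f}{\mu_s}$ is
$-\lambda_s\ip{\LL_sq_{s,t}f}{\mu_s}=0$. The inequality follows from the
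Cauchy-Schwarz inequality and $q_{s,t}1\le e^{\omega(t-s)}$.

Given $t$ and $f$, we write throughout
\[
g_s:=q_{s,t}f,\qquad h_s:=q_{s,t}(f^2),\qquad
D(s):=\E\big[\ip{1}{\nu_s^N}\ip{h_s}{\nu_s^N}\big].
\]
Note that $h_s\ge0$ and $D(0)=\ip{f^2}{\mu_t}$. For a non-negative measure
$\nu$ on $S$, let
\[
W_s(\nu):=2\iint\big(H_s(x)-H_s(y)\big)^+\,g_s(y)\big(g_s(y)-g_s(x)\big)
\,\nu(dx)\,\nu(dy).
\]
The following is a rearranged form of \cite[Proposition 2.1 and Lemma
3.5]{EM}.

\begin{prop}\label{prop:variance}
  For all $t\le t_0$ and $f:S\to\R$ we have
  $\E[\ip{f}{\nu_t^N}]=\ip{f}{\mu_t}$, and
  \begin{align}
    D'(s)&=-\E\big[\ip{H_s}{\nu_s^N}\ip{h_s}{\nu_s^N}\big],
    \qquad s\in[0,t],\label{eq:D}\\
    N\var\big(\ip{f}{\nu_t^N}\big)&=\var_{\mu_t}(f)+D(t)-D(0)
    +\int_0^t\E\big[W_s(\nu_s^N)\big]\,ds.\label{eq:var}
  \end{align}
\end{prop}

\subsection{The variance bound}
Let $2\le p\le q\le\infty$ with $p<\infty$, and define $r\in[p,\infty]$ by
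$p^{-1}=q^{-1}+r^{-1}$. The error is measured by
\[
\varepsilon_t^{N,p}:=\sup\Big\{
\E\big[|\ip{f}{\nu_s^N}-\ip{f}{\mu_s}|^2\big]\;:\;
s\in[0,t],\ \|f\|_{L^p(\mu_s)}\le1\Big\},
\]
which is finite because $S$ is finite and $Z_s\le e^{\omega s}$. Write
$\|q_{s,t}\|_{m\to n}$ for the norm of $q_{s,t}$ as an operator from
$L^m(\mu_t)$ to $L^n(\mu_s)$. As in \cite{EM}, set
\begin{align*}
  C_{s,t}(p,q)&:=\max\big(\|q_{s,t}\|_{p\to2r},\,
  \|q_{s,t}\|_{p/2\to p},\,1\big),\\
  \bar C_t(p,q,\delta)&:=\sup_{\tau\le t}\int_0^{(\tau-\delta)^+}
  \|H_s\|_{L^q(\mu_s)}\,C_{s,\tau}(p,q)^2\,ds,\\
  V_{s,t}(f)&:=-\ip{H_sg_s^2}{\mu_s}
  +\iint|H_s(x)|\big(g_s(y)-g_s(x)\big)^2\,\mu_s(dx)\,\mu_s(dy),\\
  v_t(p)&:=\sup_{\tau\le t}\,\sup_{f\ne0}\;
  \|f\|_{L^p(\mu_\tau)}^{-2}\int_0^\tau V_{s,\tau}(f)\,ds.
\end{align*}

\begin{thm}\label{thm:main}
  Let $\delta>0$ satisfy $\omega\delta\le1/8$. For every $N\ge1$,
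  $t\in[0,t_0]$ and $f:S\to\R$,
  \begin{equation}\label{eq:main1}
  \begin{split}
    N\,\E\big[|\ip{f}{\nu_t^N}-\ip{f}{\mu_t}|^2\big]\le{}&
    \var_{\mu_t}(f)+\int_0^tV_{s,t}(f)\,ds\\
    &+\|f\|_{L^2(\mu_t)}^2
    +7\,\bar C_t(p,q,\delta)\,\varepsilon_t^{N,p}\,\|f\|_{L^p(\mu_t)}^2.
  \end{split}
  \end{equation}
  If $N\ge25\,\bar C_t(p,q,\delta)$, then
  \begin{equation}\label{eq:main2}
    \varepsilon_t^{N,p}\le\big(2+v_t(p)\big)N^{-1}
    \big(1+10\,\bar C_t(p,q,\delta)N^{-1}\big).
  \end{equation}
\end{thm}

\begin{rmk}
  Theorem 2.5 of \cite{EM} asserts \eqref{eq:main2}, and \eqref{eq:main1}
  with the larger term $\|f\|_{L^p(\mu_t)}^2$ in place of
  $\|f\|_{L^2(\mu_t)}^2$. Its hypotheses are $\delta=(17\omega)^{-1}$,
  $q>6$, $4q/(q-2)<p<q$, and
  \[
  N\ge25\max\big(2,\,\bar C_{t_0}(p,q,\delta),\,
  \bar C_{t_0}(\tilde p,q,\delta)\big),\qquad
  \tilde p^{-1}=q^{-1}+2p^{-1}.
  \]
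  Since $\bar C_t\le\bar C_{t_0}$, it is a special case of Theorem
  \ref{thm:main}. (If $\omega=0$, then $\bar C_t=0$ whatever $\delta$ is.)
\end{rmk}

\subsection{Explicit bounds from Poincar\'e and log Sobolev inequalities}
Let $\EE_s(\phi):=-\ip{\phi\,\LL_s\phi}{\mu_s}$ be the Dirichlet form. Let
$A_s\in\R$ and $B_s,\gamma_s\ge0$ be constants such that
\begin{gather}
  -\ip{H_s\psi^2}{\mu_s}\le A_s\,\EE_s(\psi),\quad
  \ip{H_s\psi}{\mu_s}^2\le B_s\,\EE_s(\psi)
  \qquad\text{if }\ip{\psi}{\mu_s}=0,\label{eq:poincare}\\
  \ip{\phi^2\log\phi}{\mu_s}\le\gamma_s\,\EE_s(\phi)
  \qquad\text{if }\phi>0\text{ and }\ip{\phi^2}{\mu_s}=1.\label{eq:lsi}
\end{gather}
Put $K_t(q):=\int_0^t\|H_s\|_{L^q(\mu_s)}\,ds$.

\begin{thm}\label{thm:explicit}
  Let $4\le p<q\le\infty$ and
  $a:=\log\max\big(\frac{2r-1}{p-1},\frac{2p-2}{p-2}\big)$. Assume that
  $N\ge40K_{t_0}(q)$ and
  \begin{equation}\label{eq:lambda}
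    \lambda_s\ge\max\Big(\frac p4\big(A_s+(p+3)t_0B_s\big),\;
    \frac{17}4\,a\,\omega\gamma_s\Big)\qquad\text{for all }s\in[0,t_0].
  \end{equation}
  Then, for all $t\in[0,t_0]$,
  \[
  \varepsilon_t^{N,p}\le\big(2+8K_t(2)\big)N^{-1}
  \big(1+16K_t(q)N^{-1}\big).
  \]
\end{thm}

This contains \cite[Theorem 2.6]{EM}, where the range of exponents is
smaller and the maximum defining $a$ has two more entries, involving
$\tilde p$. The constant $\gamma_s$ is normalized as in \cite{EM}, which
makes it half the log Sobolev constant of \cite{JMAA}.

\section{Variances of reweighted empirical averages}\label{sec:variance}

\begin{proof}[Proof of Proposition \ref{prop:variance}]
  For $x\in S^N$, abbreviate $H_i=H_s(x_i)$, $g_i=g_s(x_i)$ and
  $\bar H=N^{-1}\sum_iH_i$. If $\varphi(s,x)$ is continuously
  differentiable in $s$, then Kolmogorov's equation and the product rule
  give, for $k=1,2$,
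  \begin{equation}\label{eq:kolm}
    \frac{d}{ds}\,\E\big[Z_s^k\,\varphi(s,X_s^N)\big]
    =\E\big[Z_s^k\,\big((\partial_s+\LL_s^N-k\bar H)\varphi\big)
    (s,X_s^N)\big].
  \end{equation}
  Exchanging $i$ and $j$ and using $z^+-(-z)^+=z$, we also see that for
  any real numbers $b_1,\dots,b_N$,
  \begin{equation}\label{eq:swap}
    \frac1N\sum_{i,j}(H_i-H_j)^+(b_j-b_i)=\sum_i(\bar H-H_i)\,b_i.
  \end{equation}

  \emph{Single particles.} Let $F:=\sum_ig_i$. By \eqref{eq:backward} and
  \eqref{eq:swap},
  \[
  (\partial_s+\LL_s^N)F=\sum_iH_ig_i+\sum_i(\bar H-H_i)g_i=\bar HF.
  \]
  By \eqref{eq:kolm} with $k=1$, the expectation of $\ip{g_s}{\nu_s^N}$ is
  constant in $s$. Hence
  $\E[\ip{f}{\nu_t^N}]=\ip{g_0}{\mu_0}=\ip{f}{\mu_t}$. The same identity
  with $f^2$ in place of $f$, inserted in \eqref{eq:kolm} with $k=2$, gives
  \eqref{eq:D}.

  \emph{Pairs.} Let $G:=\sum_{i\ne j}g_ig_j=\sum_ib_i$, where
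  $b_i:=g_i(F-g_i)$. As a function of $g_i$ alone, $G$ is affine with slope
  $2(F-g_i)$. Therefore \eqref{eq:backward} yields
  \[
  (\partial_s+\LL_s^N)G=2\sum_iH_ib_i
  +\frac2N\sum_{i,j}(H_i-H_j)^+(g_j-g_i)(F-g_i).
  \]
  Since $(g_j-g_i)(F-g_i)=b_j-b_i+g_j(g_j-g_i)$, it follows from
  \eqref{eq:swap} that
  \[
  (\partial_s+\LL_s^N-2\bar H)G
  =\frac2N\sum_{i,j}(H_i-H_j)^+g_j(g_j-g_i).
  \]
  At $x=X_s^N$ the right-hand side is $NW_s(\eta_s^N)$. Thus, by
  \eqref{eq:kolm}, the function $s\mapsto N^{-1}\E[Z_s^2\,G(s,X_s^N)]$ has
  derivative $\E[W_s(\nu_s^N)]$. Its value at $0$ is
  $(N-1)\ip{f}{\mu_t}^2$, by independence. Its value at $t$ is
  $N\E[\ip{f}{\nu_t^N}^2]-D(t)$, because $G=F^2-\sum_ig_i^2$. Integrating,
  and recalling that $D(0)=\ip{f^2}{\mu_t}$, we obtain \eqref{eq:var}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $t$ and $f$, and let
\[
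u:=(t-\delta)^+,\qquad \varepsilon:=\varepsilon_t^{N,p},\qquad
R:=\bar C_t(p,q,\delta)\,\varepsilon\,\|f\|_{L^p(\mu_t)}^2.
\]
We drop the index $s$ from $H_s$, $g_s$, $h_s$, and write $\|\cdot\|_m$ for
the norm of $L^m(\mu_s)$.

We first replace the rate $(H(x)-H(y))^+$ in $W_s$ by one that separates
the variables. Let
\begin{align}
  Q_s(\nu)&:=2\iint\big(H^+(x)+H^-(y)\big)\,g(y)\big(g(y)-g(x)\big)
  \,\nu(dx)\,\nu(dy)\label{eq:Q1}\\
  &\phantom{:}=2\ip{1}{\nu}\ip{H^-g^2}{\nu}+2\ip{H^+}{\nu}\ip{g^2}{\nu}
  -2\ip{|H|g}{\nu}\ip{g}{\nu}.\label{eq:Q2}
\end{align}
The new rate exceeds the old one by
$d(x,y)=\frac12\big(|H(x)|+|H(y)|-|H(x)-H(y)|\big)$, which is symmetric and
non-negative. Hence
\[
Q_s(\nu)-W_s(\nu)=\iint d(x,y)\big(g(y)-g(x)\big)^2\,\nu(dx)\,\nu(dy)\ge0.
\]
Expanding the square in $V_{s,t}(f)$, and using $|H|-H=2H^-$ and
$\ip{|H|}{\mu_s}=2\ip{H^+}{\mu_s}$, shows that $V_{s,t}(f)=Q_s(\mu_s)$. Set
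\[
\Delta_s:=\E\big[Q_s(\nu_s^N)\big]-V_{s,t}(f).
\]
In view of \eqref{eq:var}, the bound \eqref{eq:main1} will follow from
\begin{equation}\label{eq:goal}
  D(t)-D(0)+\int_0^t\Delta_s\,ds\le D(0)+7R.
\end{equation}
We treat the intervals $[0,u]$ and $[u,t]$ in turn.

\begin{lemma}\label{lem:early}
  We have $D(u)\le D(0)+R$ and $\int_0^u\Delta_s\,ds\le5R$.
\end{lemma}

\begin{proof}
  Let $s\le u$. Write $c=\|H\|_q$, $C=C_{s,t}(p,q)$, and
  $\sigma(\phi,\psi)=\cov\big(\ip{\phi}{\nu_s^N},\ip{\psi}{\nu_s^N}\big)$.
  By unbiasedness and the Cauchy-Schwarz inequality,
  $|\sigma(\phi,\psi)|\le\varepsilon\|\phi\|_p\|\psi\|_p$. As
  $\ip{H}{\mu_s}=0$ and $C\ge1$, \eqref{eq:D} gives
  \[
  D'(s)=-\sigma(H,h)\le\varepsilon\|H\|_p\|h\|_p
  \le\varepsilon\,c\,C^2\|f\|_{L^p(\mu_t)}^2.
  \]
  Next, by \eqref{eq:Q2} and unbiasedness,
  \[
  \Delta_s=2\sigma(1,H^-g^2)+2\sigma(H^+,g^2)-2\sigma(|H|g,g).
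  \]
  By H\"older's inequality and $p\le\min(q,r)$, each of the first two terms
  is at most $2\varepsilon c\|g\|_{2r}^2$. The third vanishes if $c=0$.
  Otherwise, since $\sigma$ is positive semidefinite,
  \[
  -2\sigma(|H|g,g)\le\frac1{2c}\,\sigma\big((|H|-c)g,(|H|-c)g\big)
  \le\frac{\varepsilon}{2c}\,\big\||H|-c\big\|_q^2\,\|g\|_r^2
  \le\varepsilon c\|g\|_{2r}^2,
  \]
  where we used $\||H|-c\|_q^2\le\|H^2+c^2\|_{q/2}\le2c^2$. Thus
  $\Delta_s\le5\varepsilon\,c\,C^2\|f\|_{L^p(\mu_t)}^2$. Both claims follow
  by integrating over $[0,u]$.
\end{proof}

\begin{lemma}\label{lem:late}
  We have $D(t)\le\frac87D(u)$ and
  $\int_u^t\Delta_s\,ds\le\frac{32}{49}D(u)+\frac17D(0)$.
\end{lemma}

\begin{proof}
  Since $h\ge0$ and $|H|\le\omega$, \eqref{eq:D} implies $D'\le\omega D$.
  As $e^{\omega\delta}\le e^{1/8}\le\frac87$, Gronwall's inequality and
  \eqref{eq:basic} give
  \[
  D(s)\le\tfrac87D(u)\quad\text{and}\quad g^2\le\tfrac87h
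  \qquad\text{for } s\in[u,t].
  \]
  Inserting $2g(y)(g(y)-g(x))\le3g(y)^2+g(x)^2$ and \eqref{eq:omega} in
  \eqref{eq:Q1}, we get
  \[
  \E\big[Q_s(\nu_s^N)\big]
  \le4\omega\,\E\big[\ip{1}{\nu_s^N}\ip{g^2}{\nu_s^N}\big]
  \le4\omega\cdot\tfrac87D(s)\le4\omega\big(\tfrac87\big)^2D(u).
  \]
  Moreover,
  $-V_{s,t}(f)\le\ip{Hg^2}{\mu_s}\le\frac87\omega\ip{h}{\mu_s}
  =\frac87\omega D(0)$. Add these two bounds and integrate, using
  $\omega(t-u)\le\frac18$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  By the two lemmas, the left-hand side of \eqref{eq:goal} is at most
  \[
  \tfrac{88}{49}D(u)-\tfrac67D(0)+5R
  \le\tfrac{46}{49}D(0)+\big(5+\tfrac{88}{49}\big)R\le D(0)+7R.
  \]
  This proves \eqref{eq:main1}. Applying \eqref{eq:main1} at each time
  $\tau\le t$ to all $f$ with $\|f\|_{L^p(\mu_\tau)}\le1$, we obtain
  \[
  N\varepsilon\le2+v_t(p)+7\,\bar C_t(p,q,\delta)\,\varepsilon.
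  \]
  Since $(1-7z)^{-1}\le1+10z$ for $0\le z\le1/25$, \eqref{eq:main2} follows
  with $z=\bar C_t(p,q,\delta)/N$.
\end{proof}

\section{Proof of Theorem \ref{thm:explicit}}\label{sec:explicit}

If $\omega t_0=0$, then $v_t(p)$ and $\bar C_t$ vanish and Theorem
\ref{thm:main} gives the claim. We therefore assume $\omega t_0>0$, and
choose $\delta:=2/(17\omega)$, so that $\omega\delta<1/8$.

The next lemma is a version of the $L^p$ and hypercontractive estimates of
\cite{JMAA}, and is proved by the same differential inequality. In (i) we
integrate this inequality directly, which avoids the induction on the
exponent used there.

\begin{lemma}\label{lem:prop}
  Assume \eqref{eq:lambda}, and let $0\le s\le t\le t_0$.
  \begin{itemize}
  \item[(i)] If $1<m\le p$, then $\|q_{s,t}\|_{m\to m}\le e^{1/9}$.
  \item[(ii)] If $t-s=\delta$, $1<m_1\le m_2<\infty$ and
    $b:=\log\frac{m_2-1}{m_1-1}\le a$, then
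    $\|q_{s,t}\|_{m_1\to m_2}\le e^{2/17}$.
  \end{itemize}
\end{lemma}

\begin{proof}
  By positivity of $q_{s,t}$ and continuity, it suffices to consider $f>0$.
  For a smooth exponent $m=m(s)>1$, let $g=q_{s,t}f$,
  $\ell(s)=\log\|g\|_{L^m(\mu_s)}$ and
  $\phi=g^{m/2}/\ip{g^m}{\mu_s}^{1/2}$. Differentiating with the help of
  \eqref{eq:backward} and $\partial_s\mu_s=-H_s\mu_s$ gives
  \[
  -\ell'=-\frac{2m'}{m^2}\ip{\phi^2\log\phi}{\mu_s}
  -\frac{m-1}{m}\ip{H_s\phi^2}{\mu_s}
  +\lambda_s\frac{\ip{g^{m-1}\LL_sg}{\mu_s}}{\ip{g^m}{\mu_s}}.
  \]
  For $\alpha,\beta>0$, the Cauchy-Schwarz inequality applied to
  $\int_\beta^\alpha z^{m/2-1}\,dz$ yields
  \[
  (\alpha-\beta)(\alpha^{m-1}-\beta^{m-1})
  \ge\frac{4(m-1)}{m^2}\big(\alpha^{m/2}-\beta^{m/2}\big)^2.
  \]
  By detailed balance, this implies the Stroock-Varopoulos inequality
  $-\ip{g^{m-1}\LL_sg}{\mu_s}\ge4(m-1)m^{-2}\EE_s(g^{m/2})$. Hence
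  \begin{equation}\label{eq:gross}
    -\ell'\le-\frac{2m'}{m^2}\ip{\phi^2\log\phi}{\mu_s}
    -\frac{m-1}{m}\Big(\ip{H_s\phi^2}{\mu_s}
    +\frac{4\lambda_s}{m}\,\EE_s(\phi)\Big).
  \end{equation}

  (i) Let $m$ be constant, and put $\kappa=(p+3)t_0$. Apply
  \eqref{eq:poincare} to $\psi=\phi-\ip{\phi}{\mu_s}$. Since
  $0<\ip{\phi}{\mu_s}\le1$ and $\ip{H_s}{\mu_s}=0$, we get
  \[
  -\ip{H_s\phi^2}{\mu_s}\le A_s\EE_s(\phi)+2\sqrt{B_s\EE_s(\phi)}
  \le(A_s+\kappa B_s)\,\EE_s(\phi)+\kappa^{-1}.
  \]
  By \eqref{eq:lambda}, $A_s+\kappa B_s\le4\lambda_s/p\le4\lambda_s/m$. So
  \eqref{eq:gross} gives
  \[
  -\ell'\le\frac{m-1}{m\kappa}\le\frac{p-1}{p(p+3)\,t_0}\le\frac1{9t_0},
  \]
  the last step being $(p-3)^2\ge0$. Now integrate over $[s,t]$.

  (ii) Take $m(s)=1+(m_1-1)e^{b(t-s)/\delta}$, so that $m(t)=m_1$,
  $m(t-\delta)=m_2$ and $0\le-2m'\le17a\omega(m-1)$. By \eqref{eq:lsi} and
  \eqref{eq:lambda}, the first term on the right of \eqref{eq:gross} is at
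  most $4(m-1)m^{-2}\lambda_s\EE_s(\phi)$, and is cancelled by the last
  one. Thus $-\ell'\le\omega$. Integrating over $[t-\delta,t]$ proves the
  claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
  For $s+\delta\le\tau\le t_0$, write
  $q_{s,\tau}=q_{s,s+\delta}\,q_{s+\delta,\tau}$. Apply Lemma
  \ref{lem:prop}(ii) to the first factor, with $(m_1,m_2)=(p,2r)$ and
  $(p/2,p)$, and Lemma \ref{lem:prop}(i) to the second, with $m=m_1$. This
  gives $C_{s,\tau}(p,q)^2\le e^{2/9+4/17}<8/5$, whence
  \[
  \bar C_t(p,q,\delta)\le\tfrac85K_t(q).
  \]
  Furthermore, for all $s\le\tau\le t_0$, the inequality
  $(\alpha-\beta)^2\le2\alpha^2+2\beta^2$, H\"older's inequality, and Lemma
  \ref{lem:prop}(i) with $m=4$ show that
  \[
  V_{s,\tau}(f)\le5\|H_s\|_{L^2(\mu_s)}\|q_{s,\tau}f\|_{L^4(\mu_s)}^2
  \le8\|H_s\|_{L^2(\mu_s)}\|f\|_{L^p(\mu_\tau)}^2.
  \]
  So $v_t(p)\le8K_t(2)$. As $N\ge40K_t(q)\ge25\,\bar C_t(p,q,\delta)$, the
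  theorem follows from \eqref{eq:main2}.
\end{proof}

\begin{rmk}
  Suppose that $S$ is partitioned into sets $S_i$ that the generators
  $\LL_t$ do not connect. Section \ref{sec:proof} applies unchanged to the
  norms $\max_i\|\cdot\|_{L^m(\mu_s(\cdot|S_i))}$, since they dominate the
  $L^m(\mu_s)$ norms, equal $1$ on the constant $1$, are monotone, and
  satisfy H\"older's inequality. Let $\tilde\varepsilon_t^{N,p}$ and
  $\tilde K_t(q)$ be defined with these norms. On $S_i$, the operator
  $q_{s,\tau}$ is $\mu_\tau(S_i)/\mu_s(S_i)$ times the propagator of the
  conditioned measures. Let $M$ be the supremum of these ratios over $i$
  and $s\le\tau\le t$. If \eqref{eq:lambda} holds with the constants of
  each $S_i$, the preceding proof gives
  \[
  \tilde\varepsilon_t^{N,p}\le\big(2+8K_t(2)M^2\big)N^{-1}
  \big(1+16\tilde K_t(q)M^2N^{-1}\big)
  \qquad\text{for } N\ge40\tilde K_t(q)M^2.
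  \]
  This is the estimate of the local variant \cite[Theorem 2.10]{EM}. There
  the condition on $N$ is stated without the factor $M^2$; we make no claim
  for those smaller values of $N$.
\end{rmk}

\end{document}
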